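\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\hz}{\mathring{\nabla}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Conformal deformation from integral to pointwise\\ Ricci pinching in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gursky and Viaclovsky showed that on a four-manifold an integral pinching condition yields a conformal metric whose modified Schouten tensor $A^t$, $t\le 1$, lies in the cone $\Gamma_2^+$. We extend their theorem to every dimension $n\ge4$, with the optimal constant, for $t\le t_n$, where $t_n$ is explicit and $t_4=1$. For metrics of nonnegative scalar curvature we cover all $t\le1$, at the cost of a factor $3/10$ in the constant. Some loss is unavoidable: for every $n\ge5$ the optimal constant fails near $t=1$, even for Yamabe metrics on the sphere.
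\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge4$, with scalar curvature $R_g$, trace-free Ricci tensor $E_g$, and Yamabe invariant
\[
Y[g]=\inf_{\tilde g\in[g]}Vol(\tilde g)^{-\frac{n-2}{n}}\int_M R_{\tilde g}\,dvol_{\tilde g}.
\]
By a \emph{Yamabe metric} we mean a metric attaining this infimum. For $t\le1$ put
\[
A^t_g=\frac1{n-2}\Big(Ric_g-\frac{tR_g}{2(n-1)}g\Big),\quad
\gamma_t=1+\frac{n(1-t)}{n-2},\quad
c_t=\frac{(n-2)\gamma_t}{2\sqrt{n(n-1)}}.
\]
The second elementary symmetric function of the eigenvalues of $A^t_g$ satisfies
\[
2(n-2)^2\sigma_2(g^{-1}A^t_g)=c_t^2R_g^2-|E_g|^2 .
\]
We call $g$ \emph{$t$-admissible} if $R_g>0$ and $\sigma_2(g^{-1}A_g^t)>0$, that is, if $A^t_g\in\Gamma_2^+$. This is the pointwise pinching condition $|E_g|<c_tR_g$.

Gursky and Viaclovsky \cite{GV} proved that when $n=4$ and $Y[g]>0$, the class $[g]$ contains a $t_0$-admissible metric provided
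\[
4\int_M\sigma_2(g^{-1}A^1_g)\,dvol_g+\frac16(1-t_0)(2-t_0)Y[g]^2>0 .
\]
The case $t_0=1$ is due to Chang, Gursky and Yang \cite{CGY}. Evaluated at a Yamabe metric, the hypothesis reads $\|E_g\|_{L^2}<c_{t_0}Y[g]$. In this form it has a natural meaning in any dimension. Set
\[
t_n=1-\frac{n-2}{n}\big(\sqrt{n-3}-1\big),
\]
so that $t\le t_n$ if and only if $\gamma_t^2\ge n-3$. We prove:

\begin{theorem}\label{main}
Let $n\ge4$ and $t_0\le t_n$. If
\begin{equation}\label{hyp}
\|E_g\|_{L^{n/2}}<c_{t_0}\,Y[g],
\end{equation}
then $[g]$ contains a $t_0$-admissible metric $\tilde g$. In particular,
\begin{equation}\label{ric}
\Big(t_0-2+\frac4n\Big)R_{\tilde g}\,\tilde g<2Ric_{\tilde g}<(2-t_0)R_{\tilde g}\,\tilde g .
\end{equation}
If $n\ge5$ and $\|E_g\|_{L^{n/2}}=c_{t_0}Y[g]>0$, the same conclusion holds unless $g$ is a Yamabe metric with $|E_g|\equiv c_{t_0}R_g$.
\end{theorem}

Here $g$ is an arbitrary metric, and $R_g$ may change sign. Since $t_4=1$, the case $n=4$ is the whole of the main theorem of \cite{GV}. For $n\ge5$ the remaining values of $t_0$ are covered up to a factor independent of $n$ and $t_0$:

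\begin{theorem}\label{all}
Let $n\ge5$, $R_g\ge0$ and $t_0\le1$. If $\|E_g\|_{L^{n/2}}<\frac3{10}c_{t_0}Y[g]$, then $[g]$ contains a $t_0$-admissible metric.
\end{theorem}

Taking $t_0=1$ gives a counterpart of the existence theorem of \cite{CGY}.

\begin{corollary}
Let $n\ge5$ and $R_g\ge0$. If
\[
\|E_g\|_{L^{n/2}}<\frac{3(n-2)}{20\sqrt{n(n-1)}}\,Y[g],
\]
then some $\tilde g\in[g]$ has $R_{\tilde g}>0$ and $\sigma_2(\tilde g^{-1}A^1_{\tilde g})>0$.
\end{corollary}

It is natural to expect that Theorem \ref{main} holds for all $t_0\le1$, at least for Yamabe metrics. This is false in every dimension above four.

\begin{theorem}\label{sharp}
In each of the following cases there is a metric $g$ of positive scalar curvature, with the stated properties, whose conformal class contains no $t$-admissible metric.

\noindent(i) For $n\ge4$, $t\le1$ and $c>c_t$: a metric on $S^n$ with $\|E_g\|_{L^{n/2}}<c\,Y[g]$.

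\noindent(ii) For $n\ge5$ and $t\le1$ with $\gamma_t^2<\frac{2(n-3)}{n-2}$: a Yamabe metric on $S^n$ with $\|E_g\|_{L^{n/2}}<c_tY[g]$.

\noindent(iii) For all large $n$ and $\gamma_t^2=n/64$: a metric on a closed $n$-manifold with $\|E_g\|_{L^{n/2}}<c_tY[g]$.
\end{theorem}

Thus the constant in (\ref{hyp}) is optimal, and the restriction $\gamma_t^2\ge n-3$ has the correct order of growth in $n$. For $n\ge5$ we do not determine the exact range of $t$ in which $c_t$ is the right constant, nor the best constant at $t=1$.

Three-dimensional analogues of \cite{GV} were found by Catino and Djadli \cite{CD} and by Ge, Lin and Wang \cite{GLW}; see also Duncan and Nguyen \cite{DN}. For general conformal classes with $n\ge5$, the existence theorems known to us assume the positivity of a nonlinear eigenvalue or of a Yamabe-type invariant for $\sigma_2$ (\cite{GLW}, \cite{DN}, \cite{GWW}). That is a condition on a whole family of conformal metrics, and bounding such a quantity from below is the main task here. Hypotheses of the form (\ref{hyp}) were used by Bour and Carron \cite{BC}, who showed that $\|E_g\|_{L^{n/2}}<Y[g]/\sqrt{n(n-1)}$ forces $b_1(M)=0$. Wang and Wei \cite{WW} recently proved sharp $L^2$ results of this kind for $n=3,4$, and showed that they fail for $n\ge5$. These two papers obtain topological conclusions, not pointwise pinched metrics.

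We follow the continuity method of \cite{GV}. Its one four-dimensional ingredient is the conformal invariance of $\int\sigma_2$, which gives the $C^0$ estimate. We replace it by the sharp inequality
\begin{equation}\label{key}
2(n-2)^2\int_M\sigma_2(\tilde g^{-1}A^t_{\tilde g})\,dvol_{\tilde g}
\ge\big(c_t^2Y[g]^2-\|E_g\|_{L^{n/2}}^2\big)Vol(\tilde g)^{\frac{n-4}n},
\end{equation}
valid for $Y[g]>0$, $t\le t_n$ and every $\tilde g\in[g]$. When $g$ is Einstein and $R_{\tilde g}>0$, (\ref{key}) follows from a recent theorem of Wu \cite{Wu}, proved by an Obata-type argument. Our proof instead uses a monotonicity formula along a path joining $\tilde g$ to $g$.

Section \ref{ell} sets up the equation and recalls the known estimates. Section \ref{C0} contains (\ref{key}), a weighted substitute valid for all $t\le1$, and the $C^0$ estimate. Theorems \ref{main} and \ref{all} are proved in Section \ref{pf}, and Theorem \ref{sharp} in Section \ref{ex}.

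\section{Ellipticity and derivative estimates}\label{ell}

We write $A=A^1$ and
\[
J=\tr A=\frac R{2(n-1)},\quad H=\frac E{n-2},\quad y=\frac{Y[g]}{2(n-1)},\quad k=\frac{n-1}n,\quad \kappa_t=\sqrt k\,\gamma_t ,
\]
often omitting the subscript $t$. Then $A^t=A+\frac{1-t}{n-2}Jg$ and
\[
2\sigma_2(g^{-1}A^t)=\kappa^2J^2-|H|^2 .
\]
Admissibility means $|H|<\kappa J$, and (\ref{hyp}) means $\|H_g\|_{n/2}<\kappa_{t_0}y$. The Bianchi identity is $\dv H=k\,dJ$, and $|H(X,X)|\le\sqrt k\,|H||X|^2$ because $H$ is trace-free. If $\hz$ denotes the trace-free Hessian, then
\begin{equation}\label{change}
H_{w^{-2}g}=H_g+w^{-1}\hz w,\qquad J_{w^{-2}g}=w^2J_g+w\Delta w-\frac n2|\nabla w|^2 .
\end{equation}
Note also that the $L^{n/2}$ norm of a fixed covariant $2$-tensor is the same for all metrics in $[g]$.

Suppose $Y[g]>0$ and fix $\bar g\in[g]$ with $R_{\bar g}>0$. Choose $t_*<t_0$ with $A^{t_*}_{\bar g}$ positive definite, and let $f=\sigma_2^{1/2}(\bar g^{-1}A^{t_*}_{\bar g})$. As in \cite{GV}, for $t\in[t_*,1]$ we seek a $t$-admissible metric $\tilde g=e^{-2u}\bar g$ with
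\begin{equation}\label{path}
\sigma_2^{1/2}(\bar g^{-1}A^t_{\tilde g})=fe^{2u}.
\end{equation}
Solutions are always understood to be smooth and admissible. At $t=t_*$ the function $u=0$ is one.

\begin{proposition}\label{est}
Let $u$ solve (\ref{path}) for some $t\in[t_*,1]$.

\noindent(i) The linearization at $u$ is invertible from $C^{2,\alpha}$ to $C^\alpha$.

\noindent(ii) $u\le C$ and $|\nabla u|+|\nabla^2u|\le C$, where $C=C(\bar g,t_*)$.

\noindent(iii) A lower bound for $\max u$ gives a bound for $u$ in every $C^l$.
\end{proposition}

\begin{proof}
The Newton tensor $T$ of $A^t_{\tilde g}$ is positive definite. The principal part of the linearization is a positive multiple of $T+\frac{1-t}{n-2}(\tr T)\bar g$, and the zeroth order coefficient is $-2fe^{2u}<0$. This gives (i).

At a maximum of $u$ we have $\sqrt{2/k}\,fe^{2u}\le\tr_{\bar g}A^t_{\tilde g}\le\gamma_tJ_{\bar g}$, so $u\le C$. By Chen \cite[Corollary 2]{Chen}, which follows earlier work in \cite{GW} and \cite{LL}, solutions of (\ref{path}) satisfy $|\nabla u|^2+|\nabla^2u|\le C(1+\sup e^{2u})$, uniformly for $t\in[t_*,1]$. This gives (ii).

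If $\max u$ is bounded below, then $u$ is bounded in $C^2$ and the right side of (\ref{path}) is bounded away from zero. The equation is then concave and uniformly elliptic, and (iii) follows from the Evans--Krylov and Schauder estimates \cite{GT}.
\end{proof}

\section{$C^0$ estimate}\label{C0}

In this section $Y[g]>0$. We begin with (\ref{key}), including a remainder term.

\begin{proposition}\label{mono}
Let $t\le t_n$ and let $\tilde g\in[g]$ have volume one. Then
\[
2\int_M\sigma_2(\tilde g^{-1}A^t_{\tilde g})\,dvol_{\tilde g}\ge\kappa^2y^2-\|H_g\|_{n/2}^2+\frac{n-4}{n-2}\,\mathcal R,
\]
where
\[
\mathcal R=\int_M|H_g-H_{\tilde g}|^2_{\tilde g}\,dvol_{\tilde g}+2(n-3)ky\Big(\int_MJ_{\tilde g}\,dvol_{\tilde g}-y\Big)\ge0 .
\]
\end{proposition}

\begin{proof}
Write $g=v^{-2}\tilde g$, and for $s\ge0$ set
\[
g_s=(1+sv)^{-2}\tilde g,\qquad z=\frac v{1+sv}.
\]
Then $g_0=\tilde g$, and $s^2g_s\to g$ smoothly as $s\to\infty$. Below, $J$, $H$, and all norms, derivatives and integrals refer to $g_s$. The path is chosen so that one function $z$ gives both $\partial_sg_s=-2zg_s$ and $g=z^{-2}g_s$. With $B=H_g-H$, formula (\ref{change}) therefore yields
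\[
\hz z=zB,\qquad \partial_sH=zB,\qquad \partial_sJ=2zJ+\Delta z .
\]
By the Bianchi identity,
\begin{equation}\label{bianchi}
\int z\langle H,B\rangle=\int\langle H,\nabla^2z\rangle=k\int J\Delta z .
\end{equation}
Define
\[
G(s)=\int\big((n-3)kJ^2+|H_g|^2-|H|^2\big).
\]
Since $|H_g|^2-|H|^2=2\langle H,B\rangle+|B|^2$,
\begin{align*}
G'={}&-(n-4)\int z\big((n-3)kJ^2+2\langle H,B\rangle+|B|^2\big)\\
&+2(n-3)k\int J\Delta z-2\int z\langle H,B\rangle .
\end{align*}
By (\ref{bianchi}) the terms without a sign cancel, leaving
\begin{equation}\label{Gprime}
G'=-(n-4)\int z\big((n-3)kJ^2+|B|^2\big).
\end{equation}
We claim that
\begin{equation}\label{G0}
G(0)\ge(n-3)ky^2+\frac{n-4}{n-2}\,\mathcal R .
\end{equation}
If $n=4$, then $G(0)=G(\infty)=k\int J_g^2\,dvol_g\ge ky^2$. So let $n\ge5$. Put
\[
V=Vol(g_s),\qquad j=yV^{-2/n},\qquad D=\int(J-j).
\]
The function $j(s)$ is increasing, and $D\ge0$ by the definition of $y$. Differentiating,
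\[
D'=-(n-2)\int z(J-j),\qquad (j^2V)'=-(n-4)j^2\int z .
\]
From $J^2\ge j^2+2j(J-j)$ we get
\[
(n-4)\int zJ^2\ge-(j^2V)'-\frac{2(n-4)}{n-2}jD'\ge-\Big(j^2V+\frac{2(n-4)}{n-2}jD\Big)' .
\]
Next, (\ref{change}) gives $B=(1+sv)^{-1}B_0$, where $B_0=H_g-H_{\tilde g}$. Hence
\[
\int_0^\infty\!\!\int z|B|^2\,ds=\int_M|B_0|_{\tilde g}^2\int_0^\infty\frac{v\,ds}{(1+sv)^{n-1}}\,dvol_{\tilde g}=\frac1{n-2}\int_M|B_0|^2_{\tilde g}\,dvol_{\tilde g}.
\]
The quantities $G$, $j^2V$ and $jD$ are all $O(s^{4-n})$ at infinity. Integrating (\ref{Gprime}) over $(0,\infty)$ now proves (\ref{G0}).

Finally, at $s=0$ H\"older's inequality gives $\int|H_g|^2\le\|H_g\|_{n/2}^2$ and $\int J^2\ge y^2$. Add $\kappa^2-(n-3)k\ge0$ times the latter inequality to (\ref{G0}).
\end{proof}

For $t>t_n$ we use a weight for which all second derivatives drop out of $\int\sigma_2$. The computation is a variant of the energy identity for $\sigma_2$ used in \cite{Case}.

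\begin{proposition}\label{weighted}
Let $n\ge5$, $t\le1$, $R_g\ge0$ and $\|H_g\|_{n/2}\le\frac3{10}\kappa y$. Let $\tilde g=e^{-2u}g$ with $\int_Me^{-2nu/3}dvol_g=1$, and put $d\mu=e^{-2(n-4)u/3}dvol_g$. Then
\[
2\int_M\sigma_2(g^{-1}A^t_{\tilde g})\,d\mu\ge\frac9{100}\kappa^2y^2-\|H_g\|_{n/2}^2 .
\]
\end{proposition}

\begin{proof}
All traces and derivatives refer to $g$. Let $m=n-4$, $X=\nabla u$, $q=|X|^2$, $\tilde A=A_{\tilde g}$ and $\tilde J=\tr_g\tilde A$. Let $T=Jg-A$ and $\tilde T=\tilde Jg-\tilde A$. Then
\[
\tilde A-A=\nabla^2u+du\otimes du-\tfrac12qg,\qquad \tilde J-J=\Delta u-\tfrac{n-2}2q .
\]
The Bianchi identities of $g$ and $\tilde g$ read $\dv T=0$ and $\dv\tilde T=(n-2)\tilde T(X,\cdot)-(n-1)\tilde J\,du$. Integration by parts gives
\begin{align*}
\int\langle T,\tilde A-A\rangle\,d\mu&=\int\Big(\frac{n-1+m}3\,T(X,X)-\frac{n-1}2Jq\Big)d\mu,\\
\int\langle\tilde T,\tilde A-A\rangle\,d\mu&=\int\Big(-\frac{n-1}3\,\tilde T(X,X)+\frac{n-1}2\tilde Jq\Big)d\mu,\\
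\int(\tilde T-T)(X,X)\,d\mu&=\int\Big(\frac32(\tilde J-J)q-\frac m{12}q^2\Big)d\mu ,
\end{align*}
where the last line uses $\nabla^2u(X,X)=\frac12\langle\nabla q,X\rangle$. Since $2\sigma_2(\tilde A)-2\sigma_2(A)=\langle T+\tilde T,\tilde A-A\rangle$, these combine to
\begin{equation}\label{ident}
2\int\sigma_2(\tilde A)\,d\mu=\int\Big(kJ^2-|H|^2+\frac m3\big(kJq-H(X,X)\big)+\frac{knm}{36}q^2\Big)d\mu .
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and set
\[
r=\frac nm\in(1,5],\quad p=\frac m6\|q\|,\quad x=\Big\|J+\frac m6q\Big\|,\quad h=\frac{\|H\|_{n/2}}{\sqrt k},\quad\alpha=\frac3{10}y .
\]
We have $\|H\|\le\sqrt k\,h$ by H\"older's inequality, and $x\ge p$ because $J\ge0$. Completing squares in (\ref{ident}),
\begin{equation}\label{squares}
\frac2k\int\sigma_2(g^{-1}A^t_{\tilde g})\,d\mu\ge x^2+rp^2+(\gamma^2-1)\|\tilde J\|^2-(h+p)^2 .
\end{equation}

Let $\zeta=e^{-4u/3}$. Then $\|\zeta\|=1$ and the metric $\zeta g$ has volume one. Its total scalar curvature gives
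\[
y\le\int\zeta\Big(J+\frac{2(n-2)}9q\Big)d\mu\le x+\frac{2r-1}3\,p .
\]
Using $J\ge0$ again,
\[
\|\tilde J\|\ge\int\zeta\tilde J\,d\mu=\int\zeta\Big(J+\frac{n-2}6q\Big)d\mu\ge\frac34y=\frac52\alpha .
\]
For $0\le p\le x$ and $1\le r\le5$ we have
\[
\sqrt{x^2+rp^2}\ge\tfrac3{10}x+\tfrac{9+2r}{10}p .
\]
By concavity in $r$ it is enough to check the endpoints. For $r=5$ use Cauchy--Schwarz. For $r=1$ the difference of the two sides decreases in $p$ and is nonnegative at $p=x$, as $\sqrt2>1.4$. It follows that $x^2+rp^2\ge\max\{(\alpha+p)^2,2p^2\}$. On the other hand,
\[
(\gamma\alpha+p)^2\le
\begin{cases}(\alpha+p)^2+6(\gamma^2-1)\alpha^2&\text{if }p\le5\alpha,\\
5\gamma^2\alpha^2+\frac54p^2\le2p^2+5(\gamma^2-1)\alpha^2&\text{if }p\ge5\alpha .\end{cases}
\]
So the right side of (\ref{squares}) is at least $(\gamma\alpha+p)^2-(h+p)^2$. Since $h\le\gamma\alpha$, this is at least $\gamma^2\alpha^2-h^2$.
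\end{proof}

\begin{proposition}\label{lower}
Assume $t_0\le t_n$ and (\ref{hyp}), or else the hypotheses of Theorem \ref{all}. Then $\max u$ is bounded below, uniformly over all solutions of (\ref{path}) with $t\in[t_*,t_0]$.
\end{proposition}

\begin{proof}
Suppose $\max u_i\to-\infty$ for solutions $u_i$ with parameters $t_i\le t_0$. Rescale $\tilde g_i=e^{-2u_i}\bar g$ to meet the normalization of Proposition \ref{mono} or \ref{weighted}. This does not change $A^{t_i}_{\tilde g_i}$. By the gradient bound the rescaled metrics are uniformly equivalent to $g$, while $\sigma_2(\bar g^{-1}A^{t_i}_{\tilde g_i})=f^2e^{4u_i}\to0$ uniformly. So the left side of the inequality in that proposition tends to zero. Since $\kappa_{t_i}\ge\kappa_{t_0}$, the right side is bounded below by a positive constant.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{all}}\label{pf}

Consider the set of $t\in[t_*,t_0]$ for which (\ref{path}) has a solution. It contains $t_*$. It is open by Proposition \ref{est}(i), and closed by Propositions \ref{lower} and \ref{est}(iii). Hence it contains $t_0$. The inequalities (\ref{ric}) follow because, for a unit vector $X$,
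\[
|E(X,X)|<\sqrt k\,c_{t_0}R=\frac{2n-2-nt_0}{2n}R .
\]

It remains to treat the case of equality, with $n\ge5$. By what was just proved, there are solutions $u_i$ for a sequence $t_i\uparrow t_0$. If $\max u_i$ is bounded below along a subsequence, we obtain a solution at $t_0$.

Otherwise, write the metrics, rescaled to volume one, as $w_i^{-2}g$. The functions $\log w_i$ are bounded in $C^2$, so we may assume $w_i\to w>0$ in $C^1$. The argument of Proposition \ref{lower} now shows that $\mathcal R\to0$. The second term of $\mathcal R$ shows that $w^{1-n/2}$ minimizes the Yamabe quotient, so $w^{-2}g$ is a smooth Yamabe metric. The first shows that $\hz w_i\to0$ in $L^2$, so $\hz w=0$. The integrated Bochner formula for $w_i-w$ then gives $w_i\to w$ in $W^{2,2}$. Passing to the limit in the equation, $w^{-2}g$ satisfies $|E|\equiv c_{t_0}R>0$.

If a closed manifold carries a nonconstant function with $\hz w=0$, it is conformal to the round sphere \cite{Tashiro}, and its Yamabe metrics are then Einstein \cite{Obata}. This is impossible here, so $w$ is constant. \qed

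\section{Examples}\label{ex}

All the examples rest on one lemma. It spends the room in the inequality $|H|<\kappa J$ on rapid oscillations, in the manner of Nash's twist \cite{Nash}.

\begin{lemma}\label{waves}
Let $\tilde g$ be $t$-admissible, $t\le1$, and let $B$ be a continuous symmetric $2$-tensor. There are smooth metrics $g_l\to\tilde g$ in $C^1$ such that, with $P_l=H_{g_l}-H_{\tilde g}$:

\noindent(a) $J_{g_l}\to J_{\tilde g}$ uniformly, and hence $Y[g_l]\to Y[\tilde g]$;

\noindent(b) $|P_l|\le2\kappa J_{\tilde g}$, $P_l\to0$ weakly in $L^2$, and $\langle P_l,B\rangle\to0$ uniformly;

\noindent(c) $|H_{g_l}|\to\kappa J_{\tilde g}$ in measure;

\noindent(d) $[g_l]$ contains no $t$-admissible metric.
\end{lemma}

\begin{proof}
Fix $\kappa<\kappa_1<\kappa_2<2\kappa$. By a diagonal argument it suffices to prove the lemma with $\kappa_2$ in place of $\kappa$ in (c).

Let $\epsilon>0$. Near any point take a coordinate function $\varphi$. The trace-free symmetric tensors annihilating $\nabla\varphi$ form a bundle of rank $\frac{n(n-1)}2-1\ge5$. On a small ball it therefore has orthonormal sections $e,e'$ whose inner products with $H_{\tilde g}$ and $B$ are at most $\epsilon$ in absolute value. By Vitali's theorem there are finitely many disjoint balls of this kind, with cutoffs $0\le\chi\le1$, such that the sets $\{\chi=1\}$ miss a volume of at most $\epsilon$. On each ball add to $\tilde g$ the tensor
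\[
\frac{2(n-2)}{\xi^2|\nabla\varphi|^2}\,P,\qquad P=\chi\sqrt{\kappa_2^2J_{\tilde g}^2-|H_{\tilde g}|^2}\,\big(\cos(\xi\varphi)e+\sin(\xi\varphi)e'\big).
\]
This tensor is $O(\xi^{-1})$ in $C^1$. As $P$ is trace-free and annihilates $\nabla\varphi$, the Ricci tensor changes by $(n-2)P+O(\xi^{-1})$. Letting $\epsilon\to0$, with $\xi$ large depending on $\epsilon$, we obtain (a), (b) and (c).

Suppose $w^{-2}g_l$ is $t$-admissible, with $\max w=1$. By (\ref{change}), in the metric $g_l$,
\[
|wH+\hz w|\le\kappa_1(wJ+\Delta w).
\]
Let $N=H/|H|$, with $N=0$ where $H=0$. The operator $L=\langle\kappa_1g_l-N,\nabla^2\cdot\rangle$ is uniformly elliptic since $\kappa_1>\sqrt k$, and
\[
Lw\ge(|H|-\kappa_1J)w\ge(c-f_l)w,
\]
where $c>0$ is fixed and $0\le f_l\to0$ in $L^n$. Take $\tilde g$-normal coordinates $x$ on a ball of fixed radius $r$ about a maximum point of $w$. Fix $\eta>0$, independent of $l$, with $\eta r^2\le\frac12$ and $L(\eta|x|^2)\le c/2$. On the set where $w-\eta|x|^2>1-\eta r^2$ we have $w\ge\frac12$, hence $L(w-\eta|x|^2)\ge-f_l$. The Alexandrov maximum principle \cite[Theorem 9.1]{GT} gives $\eta r^2\le C\|f_l\|_{L^n}$, which is false for large $l$.
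\end{proof}

For the round sphere the lemma gives $\|H_{g_l}\|_{n/2}\to\kappa y$. This proves Theorem \ref{sharp}(i).

\subsection{Proof of Theorem \ref{sharp}(ii)}

We perturb the round metric so as to force the Yamabe metrics towards one pole, and then apply Lemma \ref{waves}. The reduction to the family of round metrics follows the pattern of \cite{AM}.

Let $g_0$ be the round metric on $S^n\subset\mathbb R^{n+1}$, let $\omega$ be its volume, and write $x=x_{n+1}=\tanh s$. Put
\[
\theta=\frac2{n-2},\qquad\Theta=\frac{2(n-3)}{(n-2)\gamma^2}>1 .
\]
Let $\mathcal B$ be the set of $v>0$ for which $v^{-2}g_0$ has curvature one. These functions satisfy $\hz v=0$, and include $v_b=\cosh b-x\sinh b$ for $b\in\mathbb R$. Given a function $\mathcal V\ge0$, and writing $X=\nabla\log v$, define
\[
W(v)=\int\mathcal V\,v^{2-n},\qquad
\Lambda(v)=\int\mathcal V\Big(1+\frac2{n\gamma^2}\big(\dv X-\theta|X|^2\big)\Big).
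\]
If $\mathcal V$ is bounded and nonzero, then $W$ is positive and tends to zero at infinity in $\mathcal B$. Its maximizers thus form a nonempty compact set.

\begin{lemma}\label{pot}
There is a bounded $\mathcal V\ge0$ such that every maximizer of $W$ is of the form $v_b$ and satisfies $\Lambda(v_b)>\max W$.
\end{lemma}

\begin{proof}
We take $\mathcal V=U(s)\cosh^2s$, so that
\[
W(v_b)=|S^{n-1}|\int U(s)\sech^{n-2}(s-b)\,ds .
\]
The Fourier transform of $\sech^{n-2}$ is positive. Hence, given $N$ and $\eta$, there is a trigonometric polynomial $U_0$ for which this integral equals $W_0(b)=1-\eta\cos^{2N}b$. Choose $N$ so large that
\[
\Lambda_\infty:=(1-\Theta)W_0(0)+\Theta(n-4)\int_0^\infty e^{-(n-4)b}W_0(b)\,db>1 .
\]
This is possible because $(\Lambda_\infty-1)/\eta$ is independent of $\eta$ and tends to $\Theta-1$ as $N\to\infty$. Then choose $\eta>0$ so small that $U_0>|U_0'|$.

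For large $L$ let $U=\min\{U_0e^{s/L^2},e^{2(s+L)}\}$ for $s\le L$, and $U=0$ for $s>L$. Then $\mathcal V$ is bounded and $Ue^{-2s}$ is nonincreasing. In stereographic coordinates $\xi$ with $|\xi|=e^s$, $W(v)$ is the integral of the radially nonincreasing function $U|\xi|^{-2}$ against $(2\lambda)^{n-2}(\lambda^2+|\xi-\xi_0|^2)^{2-n}$, for some $\lambda>0$ and $\xi_0$. By the layer-cake formula, for fixed $\lambda$ it is strictly largest at $\xi_0=0$. So all maximizers have the form $v_b$.

We have $W(v_b)\le e^{b/L^2}(1+CL^{-2})$ for all $b$. At a zero of $\cos b$ in $[L/2,L/2+\pi]$ we have $W(v_b)\ge e^{b/L^2}(1-CL^{-2})$. Thus the maximizers have $b\ge L/2-C$. Also $\max W\le e^{1/L}$. It therefore suffices to show that $\Lambda(v_b)\to\Lambda_\infty$ as $L,b\to\infty$.

For $v=v_b$, the weight multiplying $\mathcal V$ in $\Lambda$ is $O(\cosh^2s)$, uniformly in $b$. As $b\to\infty$ we have $X\to\nabla\log(1-x)$, and the weight tends to
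\[
1-\Theta+\Theta\,\frac{n-4}{(n-3)(1-x)} .
\]
The integrand is dominated by $C\sech^{n-4}s\,ds$. Finally, substituting $e^bv_b$ for $b$ shows that
\[
\frac1{(n-3)(1-x)}=\int_0^\infty e^{-(n-4)b}\,v_b^{2-n}\,db .
\]
So the limit is $\Lambda_\infty$.
\end{proof}

\noindent\emph{The perturbation.} Let $(r_1,\vartheta_1)$ and $(r_2,\vartheta_2)$ be polar coordinates in the planes $(x_1,x_2)$ and $(x_3,x_4)$, and let $e_a=r_ad\vartheta_a$. On $\Omega=\{r_1r_2\ne0\}$ the function $\varphi=x_5\cosh s$ has nonzero gradient, orthogonal to $\nabla x$. Choose uniformly bounded $a_i\in C_c^\infty(\Omega)$, independent of $\vartheta_1,\vartheta_2$, with $a_i^2\to8(n-1)\mathcal V$ almost everywhere. Set
\[
f_i=\frac{a_i\sin(\xi_i\varphi)}{\xi_i|\nabla\varphi|},\qquad h_i=f_i\,(e_1\otimes e_2+e_2\otimes e_1),\qquad g_\delta=g_0e^{\delta h_i}.
\]
The tensor $h_i$ is trace-free and annihilates $\nabla x$. Its divergence is invariant under both rotations and odd under both reflections $\vartheta_a\mapsto-\vartheta_a$, so it vanishes. The metric $g_\delta$ has the volume form of $g_0$.

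For a metric $g_{base}+G_{ab}d\vartheta_ad\vartheta_b$ with $g_{base}$ and $\det G$ fixed, the scalar curvature depends on $G$ only through the term $-\frac14\tr(G^{-1}\nabla G)^2$. This gives
\[
R_{g_\delta}=n(n-1)-\tfrac12\delta^2|\nabla f_i|^2-\tfrac12\sinh^2(\delta f_i)\,|\nabla\log(r_1/r_2)|^2 .
\]
We write this as $J_{g_\delta}=\frac n2-\delta^2\mathcal V_i+O_i(\delta^4)$, where $O_i$ allows constants depending on $i$. If $\xi_i\to\infty$ fast enough, then
\begin{equation}\label{hi}
h_i\to0,\quad\nabla_{\nabla x}h_i\to0\quad\text{uniformly},\qquad
\mathcal V_i\rightharpoonup\mathcal V,\quad\frac{|\nabla h_i|^2}{8(n-1)}\rightharpoonup\mathcal V,
\end{equation}
the last two limits being bounded and weak-$*$ in $L^\infty$. From now on $h=h_i$, and $o(1)$ denotes a quantity that tends to zero when first $\delta\to0$ (in the sense of $\limsup$) and then $i\to\infty$.

\medskip\noindent\emph{The Yamabe metrics of $g_\delta$.} These come from minimizing
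\[
\mathcal E_\delta(\phi)=\int\big(\theta|\nabla\phi|^2_{g_\delta}+J_{g_\delta}\phi^2\big),\qquad\phi\ge0,\quad\int\phi^{\frac{2n}{n-2}}=\omega .
\]
On bounded subsets of $W^{1,2}$,
\[
\mathcal E_\delta(\phi)=\mathcal E_0(\phi)-\theta\delta\int h(\nabla\phi,\nabla\phi)-\delta^2\int\mathcal V_i\phi^2+o(\delta^2).
\]
For $v\in\mathcal B$ let $\phi_v=v^{1-n/2}$. The trace-free part of $d\phi_v\otimes d\phi_v$ is the trace-free Hessian of a function of $v$, so $\int h(\nabla\phi_v,\nabla\phi_v)=0$. The family $\{\phi_v^2\}$ is precompact in $L^1$, so $\int\mathcal V_i\phi_v^2\to W(v)$ uniformly on $\mathcal B$. Hence $\mathcal E_\delta(\phi_v)=\frac n2\omega-\delta^2W(v)+o(\delta^2)$.

By the Bianchi--Egnell inequality \cite{BE}, any competitor can be written as $\phi=\phi_v+\rho$ with $\mathcal E_0(\phi)\ge\frac n2\omega+c\|\rho\|_{W^{1,2}}^2$. Thus a minimizer satisfies
\[
\mathcal E_\delta(\phi)\ge\tfrac n2\omega+c\|\rho\|_{W^{1,2}}^2-o(\delta)\|\rho\|_{W^{1,2}}-\delta^2W(v)-o(\delta^2).
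\]
Comparing the two estimates,
\begin{equation}\label{minE}
\min\mathcal E_\delta=\tfrac n2\omega-\delta^2\max W+o(\delta^2).
\end{equation}
Moreover, for every minimizer, $\|\rho\|_{W^{1,2}}=o(\delta)$ and $v$ is within $o(1)$ of a maximizer $v_b$ of $W$.

For fixed large $i$ the minimizers are thus precompact in $W^{1,2}$ as $\delta\to0$. The Brezis--Kato argument \cite[Appendix B]{Struwe} bounds them uniformly, so $\rho\to0$ smoothly. Subtracting the Euler--Lagrange equations of $\phi$ and $\phi_v$ gives
\[
\Delta_{g_\delta}\rho=O(1)\rho+\delta\langle h,\nabla^2\phi_v\rangle+O_i(\delta^2).
\]
By the $L^2$ and Schauder estimates, every Yamabe metric of volume $\omega$ in $[g_\delta]$ is therefore of the form
\[
(v+\delta\psi)^{-2}g_\delta,\qquad\|\psi\|_{W^{2,2}}=o(1),\quad\|\psi\|_{C^2}=O_i(1).
\]

Write the tensor $H$ of this metric as $H_{g_\delta}+B$. Linearizing the Ricci tensor and (\ref{change}), we have $H_{g_\delta}=\delta\dot H+O_i(\delta^2)$ and $B=\delta\dot B+O_i(\delta^2)$, with
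\[
\dot H=\frac{\nabla^*\nabla h+2h}{2(n-2)},\qquad\dot B=\tfrac12\nabla_Xh+v^{-1}(\nabla\beta)^\circ,\qquad\beta=d\psi-h(\nabla v,\cdot).
\]
Here $^\circ$ is the symmetric trace-free part. Since $\nabla v_b$ is a multiple of $\nabla x$, (\ref{hi}) gives $\nabla_Xh=o(1)$ and $\|\beta\|_{W^{1,2}}=o(1)$. The tensor $\dot H$ is trace-free, divergence-free and bounded in $W^{-1,2}$, so
\[
\int v^{-1}\langle\dot H,\nabla\beta\rangle=\int v^{-1}\dot H(X,\beta)=o(1).
\]
Integrating by parts and using $\nabla X=\frac1n(\dv X+|X|^2)g_0-X\otimes X$,
\begin{align*}
\int\langle\nabla^*\nabla h,\nabla_Xh\rangle&=\int\Big(\nabla^aX^b\langle\nabla_ah,\nabla_bh\rangle-\tfrac12\dv X\,|\nabla h|^2\Big)+o(1)\\
&=-\frac{n-2}{2n}\int\big(\dv X-\theta|X|^2\big)|\nabla h|^2+o(1).
\end{align*}
Together with (\ref{hi}), this shows
\begin{equation}\label{cross}
\int|B|^2=o(\delta^2),\quad
\int\langle H_{g_\delta},B\rangle=-k\delta^2\int\mathcal V\big(\dv X-\theta|X|^2\big)+o(\delta^2).
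\end{equation}

\medskip\noindent\emph{Conclusion.} For small $\delta$ the metric $g_\delta$ is $t$-admissible. Apply Lemma \ref{waves} to it, and let $\hat g_l$ be a Yamabe metric of volume $\omega$ in $[g_l]$. The conformal factors form a minimizing sequence for the Yamabe quotient of $g_\delta$. Since $Y[g_\delta]<Y[g_0]$ by (\ref{minE}), a subsequence converges to a minimizer in $W^{1,2}$ (see \cite{Struwe}). By the Brezis--Kato argument and elliptic estimates, it converges in every $W^{2,p}$. Let $v$ and $B$ belong to this minimizer. Up to an error tending to zero in every $L^p$ as $l\to\infty$,
\[
|H_{\hat g_l}|^2_{g_\delta}=\kappa^2J_{g_\delta}^2+2\langle H_{g_\delta},B\rangle+|B|^2+2\langle P_l,B\rangle .
\]
Raise this to the power $n/4$ and expand about $(n\kappa/2)^2$. The term linear in $P_l$ disappears in the limit, and the quadratic remainder is at most $C|B|^2+O_i(\delta^4)$. By (\ref{cross}) and (\ref{minE}),
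\begin{align*}
\limsup_l\|H_{\hat g_l}\|_{n/2}^{n/2}&\le(n\kappa/2)^{n/2}\big(\omega-\delta^2\Lambda(v)+o(\delta^2)\big),\\
\lim_l\big(\kappa\,y[g_l]\big)^{n/2}&=(n\kappa/2)^{n/2}\big(\omega-\delta^2\max W+o(\delta^2)\big).
\end{align*}
By Lemma \ref{pot}, $\Lambda-\max W$ has a positive lower bound near the maximizers of $W$. Take $i$ large, then $\delta$ small, then $l$ large. The metric $\hat g_l$ has the required properties. \qed

\subsection{Proof of Theorem \ref{sharp}(iii)}

Let $N=\lfloor3n/10\rfloor$, $d=n-3N$ and $M=S^d\times(S^3)^N$. Give $S^d$ the round metric with Ricci curvature $k(n+6)/4$. Give each $S^3$ the Berger metric $\rho^2(\omega_1^2+\omega_2^2+100\,\omega_3^2)$, where $\sum\omega_a^2$ is the unit round metric. Its Ricci eigenvalues are $\rho^{-2}(-196,-196,200)$, so it has $R<0$ and $|Ric|^2<3.2R^2$. Choose $\rho$ so that the product metric $g_*$ has $J=1$. Then $H=\frac k4g_*$ on $TS^d$. As $n\to\infty$, each Berger factor has scalar curvature $\sim-n/12$, so $\rho\to0$ and
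\[
|H|^2\le\frac{|Ric|^2}{(n-2)^2}\le n\Big(\frac1{160}+\frac3{10}\cdot\frac{3.2}{144}+o(1)\Big)<\frac{kn}{64}=\kappa^2 .
\]
Thus $g_*$ is $t$-admissible for large $n$.

It is also a Yamabe metric. Ilias \cite{Ilias} proved that a closed $n$-manifold with $Ric\ge2k$ satisfies
\[
\|\phi\|^2_{2n/(n-2)}\le\frac2{n-2}\|\nabla\phi\|_2^2+\|\phi\|_2^2
\]
for the normalized volume measure. This applies to $M$ with unit spheres in place of the Berger factors. Once $10\rho\le1$, that metric dominates $g_*$ and has the same normalized measure. So the inequality holds for $g_*$, which means that $y=Vol(g_*)^{2/n}$.

Let $\varphi$ be a first eigenfunction of $S^d$ with mean square one. Its eigenvalue is $\lambda\sim n/4$. On $M$ we have $\hz\varphi=\varphi K$, where
\[
\langle H,K\rangle=-\frac{k\lambda}4,\qquad|K|^2=\lambda^2\Big(\frac1d-\frac1n\Big).
\]
With $b=1-4\gamma^2$, define $\tilde g=(1+\epsilon\varphi)^{-2}g_*$ and $g=(1+\epsilon b\varphi)^{-2}g_*$. Taking norms and traces in $g_*$, let
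\[
Q=\kappa^2(\tr A_{\tilde g})^2-|H_{\tilde g}|^2+|H_g|^2 .
\]
By (\ref{change}), up to $O(\epsilon^3)$,
\begin{align*}
(\tr A_{\tilde g})^2&=1-2\lambda\epsilon\varphi+\epsilon^2\big((\lambda^2+2\lambda)\varphi^2-n|\nabla\varphi|^2\big),\\
|H_g|^2-|H_{\tilde g}|^2&=2\lambda\kappa^2\epsilon\varphi+\epsilon^2(b^2-1)\big(\tfrac12k\lambda+|K|^2\big)\varphi^2 .
\end{align*}
The first order terms in $Q$ cancel pointwise. The coefficient of $\epsilon^2$ in $Q/(\kappa^2\lambda)$ has mean value
\[
\lambda+2-n+8(2\gamma^2-1)\Big(\frac12+\frac\lambda k\Big(\frac1d-\frac1n\Big)\Big)=n\Big(-\frac34+\frac{11}{16}+o(1)\Big)<0 .
\]
Fix $n$ large and then $\epsilon$ small. Then $\tilde g$ is $t$-admissible, $R_g>0$, and $\int Q^{n/4}dvol_{g_*}<(\kappa y)^{n/2}$. Write $g=v^{-2}\tilde g$ and apply Lemma \ref{waves} with $B=H_g-H_{\tilde g}$. By (\ref{change}), the tensor $H$ of $v^{-2}g_l$ differs from $H_{g_l}+B$ by a term tending uniformly to zero. By (b) and (c), its squared $g_*$-norm converges to $Q$ boundedly in measure. For large $l$, the metric $v^{-2}g_l$ is the required example. \qed

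\begin{thebibliography}{99}\small
\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}, J. Funct. Anal. 168 (1999).
\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
\bibitem{BC} V. Bour and G. Carron, \emph{Optimal integral pinching results}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1203.0384.
\bibitem{Case} J. S. Case, \emph{The Frank--Lieb approach to sharp Sobolev inequalities}, Commun. Contemp. Math. 23 (2021).
\bibitem{CD} G. Catino and Z. Djadli, \emph{Conformal deformations of integral pinched 3-manifolds}, Adv. Math. 223 (2010).
\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002).
\bibitem{Chen} S. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations}, Int. Math. Res. Not. (2005); arXiv:math/0510652.
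\bibitem{DN} J. A. J. Duncan and L. Nguyen, \emph{Differential inclusions for the Schouten tensor and nonlinear eigenvalue problems in conformal geometry}, arXiv:2208.00523.
\bibitem{GLW} Y. Ge, C.-S. Lin and G. Wang, \emph{On the $\sigma_2$-scalar curvature}, J. Differential Geom. 84 (2010).
\bibitem{GWW} Y. Ge, G. Wang and W. Wei, \emph{The $\sigma_k$-Yamabe problem revisited}, arXiv:2605.05414.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GW} P. Guan and G. Wang, \emph{Local estimates for a class of fully nonlinear equations arising from conformal geometry}, Int. Math. Res. Not. (2003).
\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, \emph{A fully nonlinear equation on four-manifolds with positive scalar curvature}, J. Differential Geom. 63 (2003); arXiv:math/0301350.
\bibitem{Ilias} S. Ilias, \emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier 33 (1983).
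\bibitem{LL} A. Li and Y. Y. Li, \emph{On some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{Obata} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971).
\bibitem{Struwe} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.
\bibitem{Tashiro} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965).
\bibitem{WW} G. Wang and W. Wei, \emph{Sharp integral Ricci pinching on manifolds with positive total scalar curvature}, arXiv:2611.29866.
\bibitem{Wu} W. Wu, \emph{Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature by a reference curvature technique}, arXiv:2609.10523.
\end{thebibliography}
\end{document}
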